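\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\bbZ}{\mathbb{Z}}
\newcommand{\bbQ}{\mathbb{Q}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbT}{\mathbb{T}}
\newcommand{\Qab}{\mathbb{Q}^{\mathrm{ab}}}
\newcommand{\half}{\tfrac12}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Definition}{Definition}
\newtheorem{Corollary}{Corollary}
\newtheorem{Lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{Remark}{Remark}

\begin{document}

\title[The Rogers--Ramanujan fraction on the unit torus]{Convergence of the generalized Rogers--Ramanujan\\ continued fraction on the unit torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $a\neq\pm1$ of modulus one, we show that the generalized Rogers--Ramanujan continued fraction $R_a(q)$ converges at uncountably many points $q$ of every arc of the unit circle. There are even points $q$, not roots of unity, at which it converges for almost every $a$ of modulus one. We also decide its convergence whenever $a$ and $q$ are both roots of unity.
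\end{abstract}

\maketitle

\section{Introduction}

Let $a$ and $q$ lie on the unit circle $\bbT$. Two facts about the continued fraction
\[
 R_a(q)=\cfrac{1}{1+\cfrac{aq}{1+\cfrac{aq^2}{1+\cdots}}}
\]
pull in opposite directions.

\begin{enumerate}
\item If $q$ is a root of unity of order $m$, the fraction is periodic and is governed by the roots of $\lambda^2-\lambda-a^m$. These have different moduli unless $a^m=-1$, so the denominators usually grow exponentially and the fraction converges.

\item If $q$ is moved slightly, the role of $a^m$ passes to $(aq^n)^m$, which travels slowly around the circle. One revolution exchanges the two roots, so a solution which follows one of them gives back the growth it has gained.
\end{enumerate}
The second fact suggests that the fraction never converges when $q$ is not a root of unity. We will show that this is false for every $a\in\bbT$ other than $\pm1$: every arc contains uncountably many $q$ at which $R_a(q)$ converges (Theorem~\ref{th:every}). Moreover, every arc contains uncountably many $q$ at which $R_a(q)$ converges for almost all $a\in\bbT$ (Theorem~\ref{th:ae}).

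The question goes back to Schur \cite{sc}, who proved that $R_1$ converges at a root of unity exactly when its order is not divisible by $5$, and left the other points of the circle undecided; see \cite{be-re} for a survey. Bowman and Mc~Laughlin \cite{bo-mc1} found an uncountable null set on which $R_1$ diverges, and they treated related fractions in \cite{bo-mc2}. Ciolan and Neiss \cite{ci-ne} enlarged this set and took up the extension of Schur's theorem to all $R_a$. Lubinsky \cite{lu} studied the region $|a|<1$, $|q|=1$, where the fraction provided his counterexample to the Baker--Gammel--Wills conjecture; for almost every $q$, the circle $|a|=1$ is a natural boundary of the function it represents. To our knowledge, no point $(a,q)\in\bbT^2$ of convergence was known with $q$ not a root of unity.

Section 2 deals with roots of unity. The value of $R_a(q)$ at such a point was stated by Ramanujan, and conditions for convergence were given by Huang \cite{hu} and in \cite{ci-ne}. The criterion of \cite{ci-ne} assumes that $\sqrt{1+4a^m}\notin\bbQ(a,q)$, and that paper closes with conjectures on the case where $a$ is also a root of unity. We settle this case in Theorem~\ref{th:roots}.

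In Section 3 we pass from a root of unity to a nearby one of large order, and construct solutions of the recurrence over one revolution. What item 2 overlooks is an exponentially small transition between these solutions. We read its size off the trace of the transfer matrix over a period, which is always $1$. Because of the transition, part of the growth is kept. It could still be lost by cancellation where two solutions have the same size, and Section 4 excludes this by an arithmetic argument. In the last section we iterate the passage from one root of unity to the next.

Several of the ideas have been used before. Approximating $q$ very rapidly by roots of unity is the method of \cite{bo-mc1}. There it suffices to control the approximants near the end of one period, whereas convergence requires control of all of them. Describing a revolution by a monodromy matrix which resembles the original transfer matrix is familiar from the work of Wilkinson \cite{wi}, Helffer and Sj\"ostrand \cite{he-sj}, and Buslaev and Fedotov \cite{bu-fe} on Harper's equation. Proposition~\ref{pr:adiabatic} is an adiabatic theorem of a standard kind (compare \cite{be-lu}), which we prove in the form needed.

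Some questions are not answered here. Our method does not apply to $a=\pm1$, so it says nothing about Schur's original fraction. It also does not determine whether $R_a(q)$ converges on a subset of $\bbT^2$ of positive measure.

\section{The fraction at roots of unity}

We write $e(\tau)=\exp(2\pi i\tau)$ and $\varphi=(1+\sqrt5)/2$, and we denote the coordinates of a vector $w$ by $[w]_1$ and $[w]_2$. The field generated by all roots of unity is $\Qab$. Convergence of a continued fraction means convergence of its approximants in the Riemann sphere.

\subsection{The transfer matrices}

Put
\[
 T(x)=\begin{pmatrix}1&x\\1&0\end{pmatrix},\qquad
 M_n(x,q)=T(xq^{n-1})\cdots T(xq)\,T(x).
\]
The denominator of the $n$-th approximant of $R_a(q)$ is $Q_n(a,q)=M_n(a,q)_{11}$. Indeed, $Q_0=Q_1=1$ and $Q_{n+1}=Q_n+aq^nQ_{n-1}$. We will measure the growth of the denominators by the sequence
\[
 h(a,q)=\bigl(\min\{1,|Q_n(a,q)|^{-1}\}\bigr)_{n\geq0},
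\]
each term of which is continuous on $\bbT^2$.

\begin{Lemma}\label{le:l2}
If $h(a,q)\in\ell^2$, then $R_a(q)$ converges to a finite limit.
\end{Lemma}

\begin{proof}
By the determinant formula, consecutive approximants are at distance $|Q_nQ_{n-1}|^{-1}$. From some index on, these distances are summable.
\end{proof}

The first assertion of the next lemma is known; see \cite{hu,ci-ne}.

\begin{Lemma}\label{le:trace}
Let $\zeta$ be a root of unity of order $m$. Put $M(x)=M_m(x,\zeta)$ and $b_\zeta(x)=Q_{m-1}(x,\zeta)$. The characteristic polynomial of $M(x)$ is $\lambda^2-\lambda-x^m$, the matrix $M(1)$ is Hermitian, and
\[
 M(x)_{21}=b_\zeta(x),\qquad M(x)_{12}=x\,b_\zeta(\zeta x).
\]
\end{Lemma}

\begin{proof}
The determinant is $\prod_r(-x\zeta^r)=-x^m$. The trace is a polynomial in $x$ which is invariant under $x\mapsto\zeta x$. Conjugating every factor by $\diag(1,\sqrt x)$ shows that its degree is at most $m/2$. Hence it is constant, and its value at $0$ is $1$.

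We have $T(x)=FE(x)$, where $F=T(1)$ is real symmetric and $E(x)=\diag(1,x)$. So $M(1)=FE(\zeta^{m-1})F\cdots FE(\zeta)F$ equals its adjoint. The last two formulas follow from the second row of the leftmost factor and the second column of the rightmost one.
\end{proof}

Since $1+4e(\tau)\neq0$ for real $\tau$, the roots of $\lambda^2-\lambda-e(\tau)$ are real-analytic functions
\[
 \lambda_\pm(\tau)=\half\Bigl(1\pm\sqrt{1+4e(\tau)}\Bigr)
\]
on $\bbR$, with $\lambda_+(0)=\varphi$ and $\lambda_-(0)=-1/\varphi$. We have $|\lambda_+\lambda_-|=1$. The function $\log|\lambda_+|$ is even, positive on $(-\half,\half)$, and zero at $\pm\half$, where its derivative is $\mp\pi/\sqrt3$.

For later use we note that a $2\times2$ matrix $M$ with eigenvalues $\lambda_\pm$ and eigenvectors $w_\pm$ satisfies
\begin{equation}\label{eq:offdiag}
 |M_{12}|=\frac{|\lambda_+-\lambda_-|\,|[w_+]_1[w_-]_1|}{|\det(w_+,w_-)|},\qquad
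 |M_{21}|=\frac{|\lambda_+-\lambda_-|\,|[w_+]_2[w_-]_2|}{|\det(w_+,w_-)|}.
\end{equation}

\begin{Lemma}\label{le:periodic}
Let $\zeta$ have order $m$ and let $a\in\bbT$. If $a^m\neq-1$ and $b_\zeta(a\zeta^r)\neq0$ for all $r$, then $h(a,\zeta)\in\ell^2$.
\end{Lemma}

\begin{proof}
No matrix $M(a\zeta^r)$ is triangular, so its eigenvectors have no zero coordinate. Therefore $(1,0)^T=w_++w_-$ for nonzero eigenvectors $w_\pm$ of $M(a)$, with $|\lambda_+|>1>|\lambda_-|$. Now
\[
 Q_{jm+r}=\lambda_+^j[M_r(a,\zeta)w_+]_1+\lambda_-^j[M_r(a,\zeta)w_-]_1 .
\]
The first coefficient is nonzero, because $M_r(a,\zeta)w_+$ is an eigenvector of $M(a\zeta^r)$.
\end{proof}

\subsection{Roots of unity of prime order}

\begin{Lemma}\label{le:prime}
If $\zeta$ has prime order $m>5$, then $b_\zeta$ has no zero on $\bbT$.
\end{Lemma}

\begin{proof}
Since $m-1$ is even, the recurrence shows that the leading coefficient of $b_\zeta\in\bbZ[\zeta][x]$ is a power of $\zeta$. So its zeros are algebraic integers. Let $\mathfrak p$ be a prime above $m$ in the ring of all algebraic integers. Then $\zeta\equiv1\pmod{\mathfrak p}$. If $\rho_\pm$ are the roots of $\rho^2-\rho-x$ in characteristic $m$, we get
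\[
 b_\zeta(x)\equiv\frac{\rho_+^m-\rho_-^m}{\rho_+-\rho_-}=(\rho_+-\rho_-)^{m-1}=(1+4x)^{(m-1)/2}.
\]
Hence every zero $x$ satisfies $4x\equiv-1$. The same holds for $\bar x$, which is a zero of $b_{\bar\zeta}$. If $x\bar x=1$, then $16\equiv1\pmod{\mathfrak p}$, so $m$ divides $15$, a contradiction.
\end{proof}

\subsection{Two roots of unity}

\begin{Lemma}\label{le:abelian}
Let $\omega\neq\pm1$ be a root of unity. Then $\lambda^2-\lambda-\omega$ has no root in $\Qab$.
\end{Lemma}

\begin{proof}
A root $\lambda\in\Qab$ is a unit, and complex conjugation commutes with the automorphisms of $\Qab$. By Kronecker's theorem, $\xi=\bar\lambda/\lambda$ is a root of unity. The equation and its conjugate give $\xi(\xi-1)\lambda=\bar\omega-\xi^2\omega$. Eliminating $\lambda$, we find
\[
 (\bar\omega-\xi^2\omega)^2-\xi(\xi-1)(\bar\omega-\xi^2\omega)-\omega\xi^2(\xi-1)^2=0.
\]
After division by $\xi^2$, and with $s=\xi\omega+(\xi\omega)^{-1}$, this reads
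\[
 (s+2)(s-1)=2+\omega+\bar\omega.
\]
The right side is totally positive, and all conjugates of $s$ lie in $[-2,2]$. So all conjugates of the algebraic integer $s-1$ lie in $(0,1]$. This forces $s=2$ and $\omega=1$, a contradiction.
\end{proof}

\begin{Theorem}\label{th:roots}
Let $a$ and $q$ be roots of unity, and let $m$ be the order of $q$. Then $R_a(q)$ diverges if $a^m=-1$, or if $a^m=1$ and $5\mid m$. It converges in all other cases.
\end{Theorem}

\begin{proof}
If $a^m=1$, then $a$ is a power of $q$. Up to a shift of the index and a fixed M\"obius transformation, the approximants are those of $R_1(q)$, and Schur's theorem applies. If $a^m=-1$, Lemma~\ref{le:trace} gives $M_m(aq^r,q)^3=-I$ for all $r$. The approximants are then periodic, and consecutive ones are distinct. Otherwise, the matrices $M_m(aq^r,q)$ have entries in $\Qab$ but, by Lemma~\ref{le:abelian}, no eigenvalue there. So they are not triangular, and Lemmas~\ref{le:periodic} and~\ref{le:l2} apply.
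\end{proof}

\section{Construction of the adiabatic solutions}

From now on, $\zeta=e(p/m)$ is a root of unity of prime order $m>5$.

\begin{Definition}
A {\bf right neighbor} of $\zeta$ is a point
\[
 q=e\Bigl(\frac pm+\frac1{mN}\Bigr),
\]
where $N>m$ is a prime with $pN\equiv-1\pmod m$. A {\bf left neighbor} of $\zeta$ is the complex conjugate of a right neighbor of $\bar\zeta$.
\end{Definition}

A neighbor is a root of unity of order $N$. By Dirichlet's theorem there are infinitely many on each side. Since $h(\bar a,\bar q)=h(a,q)$, it is enough to study right neighbors. All asymptotic notation refers to $N\to\infty$. The implied constants, and the positive constants $c$ and $C$, may depend on $\zeta$ and on the compact sets $S$ and $\mathcal I$ introduced below, but on nothing else.

\subsection{The moving frame}

For $\tau\in\bbR$ and $r\in\bbZ$ put $x(\tau,r)=e(\tau/m)\zeta^r$. Choose smooth $m$-th roots $\mu_\pm(\tau)$ of $\lambda_\pm(\tau)$, and smooth unit eigenvectors $w_\pm(\tau,0)$ of $M(x(\tau,0))$ for the eigenvalues $\lambda_\pm(\tau)$. Define $w_\pm(\tau,r)$ for all $r$ by
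\begin{equation}\label{eq:frame}
 T(x(\tau,r))\,w_\pm(\tau,r)=\mu_\pm(\tau)\,w_\pm(\tau,r+1).
\end{equation}
These vectors are $m$-periodic in $r$ and are eigenvectors of $M(x(\tau,r))$. By Lemma~\ref{le:prime}, their coordinates are bounded away from zero for $|\tau|\leq1$. By Lemma~\ref{le:trace}, the vectors $w_\pm(0,0)$ are orthonormal. We set
\[
 W=(w_+,w_-),\qquad g=\log|\mu_+|=-\log|\mu_-|,\qquad G(\tau)=\int_0^\tau g.
\]
The function $G$ is odd and strictly increasing on $[-\half,\half]$, and $mg(0)=\log\varphi$.

\subsection{The solutions}

Every orbit of multiplication by $q$ on $\bbT$ has the form
\[
 x_n=e(\sigma/N)\,q^n=x(\tau_n,n),\qquad \tau_n=\frac{n+m\sigma}{N},
\]
with $|\sigma|\leq\half$. We call $\sigma$ the {\bf offset} of the orbit and of its points; it satisfies $x_n^N=e(\sigma)$. By a solution we mean a sequence of vectors $(Y_n)_{n\in\bbZ}$ with $Y_{n+1}=T(x_n)Y_n$. Put $L=(N-1)/2$. The steps $-L\leq n\leq L$ make up one revolution, during which $\tau_n$ runs from $-\half$ to $\half$, up to $O(1/N)$.

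\begin{Proposition}\label{pr:adiabatic}
There are smooth functions $J_\pm$, depending only on $\zeta$, and solutions $Y^\pm$ such that, for $-L\leq n\leq L+1$,
\begin{align}
 Y^\pm_n&=y^\pm_n\bigl(w_\pm(\tau_n,n)+O(N^{-1/2})\bigr),\qquad y_0^\pm=1,\label{eq:direction}\\
 \log|y^\pm_n|&=\pm\bigl(NG(\tau_n)-\sigma\log\varphi\bigr)+J_\pm(\tau_n)+O(N^{-1/2}).\label{eq:size}
\end{align}
\end{Proposition}

\begin{proof}
Write a solution as $Y_n=W(\tau_n,n)(\xi_n,\eta_n)^T$. By Eq.~\eqref{eq:frame}, the step from $n$ to $n+1$ acts on these coordinates by
\[
 \bigl(I+N^{-1}\Omega(\tau_n,n)+O(N^{-2})\bigr)\diag\bigl(\mu_+(\tau_n),\mu_-(\tau_n)\bigr),
\]
where $\Omega(\tau,r)=-(W^{-1}\partial_\tau W)(\tau,r+1)$.

Let $Y^+$ be a nonzero solution with $\eta_{-L}=0$, and put $z_n=\eta_n/\xi_n$. As long as $|z_n|\leq1$, we have
\[
 |z_{n+1}|\leq\exp(-2g(\tau_n))\,|z_n|+C/N.
\]
The zeros of $g$ at $\pm\half$ are simple, so $g(\tau_n)\geq(c(L-|n|)-C)/N$ for $|n|\leq L$. The sum of $g(\tau_n)$ over any $d$ consecutive indices in this range is therefore at least $cd^2/N-C$. By induction on $n$,
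\[
 |z_n|\leq\frac CN\sum_{d\geq0}\exp(-2cd^2/N)=O(N^{-1/2}).
\]
Normalizing $\xi_0=1$ and setting $y_n^+=\xi_n$, we obtain Eq.~\eqref{eq:direction}. It also follows that
\[
 \log|\xi_{n+1}/\xi_n|=g(\tau_n)+N^{-1}\operatorname{Re}\Omega_{11}(\tau_n,n)+O(N^{-3/2}).
\]
We sum over the steps from $0$ to $n$, with the usual sign convention if $n<0$. By the trapezoidal rule, the first term contributes
\[
 NG(\tau_n)-NG(\tau_0)-\half\bigl(g(\tau_n)-g(0)\bigr)+O(1/N),
\]
and $NG(\tau_0)=\sigma\log\varphi+O(1/N)$. The second contributes, up to $O(1/N)$, the integral from $0$ to $\tau_n$ of the mean of $\operatorname{Re}\Omega_{11}(\tau,r)$ over $r$ modulo $m$. This proves Eq.~\eqref{eq:size} for $Y^+$.

For $Y^-$ we impose $\xi_{L+1}=0$ and run the same argument backwards. In that direction the ratio $\xi_n/\eta_n$ is contracted by the same factors $\exp(-2g(\tau_n))$.
\end{proof}

Since $|\det T(x_n)|=1$, evaluation at $n=0$ gives, for all $n$,
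\begin{equation}\label{eq:wronskian}
 |\det(Y_n^+,Y_n^-)|=1+o(1).
\end{equation}

\subsection{The monodromy}

The sequence $x_n$ has period $N$, so there are constants with
\[
 Y^+_{n+N}=\alpha Y_n^++\beta Y_n^-,\qquad Y^-_{n+N}=\gamma Y_n^++\delta Y_n^-.
\]
The matrix $\mathcal M=\left(\begin{smallmatrix}\alpha&\gamma\\ \beta&\delta\end{smallmatrix}\right)$ represents $M_N(x_n,q)$ in the basis $Y_n^\pm$. Put $K=\exp(NG(\half))$. At $n=-L$, the term $\alpha Y_n^+$ will turn out to be smaller than $\beta Y_n^-$ by a factor $K^2$, far below the error in Proposition~\ref{pr:adiabatic}. This is the transition mentioned in the Introduction.

\begin{Proposition}\label{pr:monodromy}
Uniformly in $\sigma$,
\[
 \delta=O(K^{-2}),\quad \alpha=1+O(K^{-2}),\quad |\beta|=\varphi^{-2\sigma}+o(1),\quad |\gamma|=\varphi^{2\sigma}+o(1).
\]
\end{Proposition}

\begin{proof}
Apply Cramer's rule at $n=-L$. By Eq.~\eqref{eq:wronskian}, up to factors $1+o(1)$,
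\[
 |\delta|=|\det(Y^+_{-L},Y^-_{L+1})|,\quad
 |\beta|=|\det(Y^+_{-L},Y^+_{L+1})|,\quad
 |\gamma|=|\det(Y^-_{-L},Y^-_{L+1})|.
\]
Because $g(\pm\half)=0$, both $NG(\tau_{L+1})$ and $-NG(\tau_{-L})$ equal $\log K+O(1/N)$. Proposition~\ref{pr:adiabatic} now gives $\delta=O(K^{-2})$, $\gamma=O(1)$, and
\[
 |\beta|=\kappa_N\varphi^{-2\sigma}+o(1),
\]
where
\[
 \kappa_N=\exp\bigl(J_+(\half)+J_+(-\half)\bigr)\,\bigl|\det\bigl(w_+(-\half,-L),w_+(\half,L+1)\bigr)\bigr|
\]
is bounded and independent of $\sigma$.

Next we apply Lemma~\ref{le:trace} to $q$. It yields $\alpha+\delta=1$ and $\alpha\delta-\beta\gamma=-e(\sigma)$. Hence $\alpha=1+O(K^{-2})$ and $|\beta\gamma|=1+o(1)$. For $\sigma=0$, the bounded matrix $\mathcal M$ represents the Hermitian matrix $M_N(1,q)$ in the basis $Y_0^\pm$, which tends to an orthonormal basis. In that case $|\beta|=|\gamma|+o(1)$, and we conclude that $\kappa_N\to1$.
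\end{proof}

\section{Verification of the lower bounds}

We need lower bounds for the first coordinate of a combination of $Y^+$ and $Y^-$. If the two coefficients are comparable, cancellation can only occur for bounded $n$. We will choose the offset so that the two terms have different moduli there.

\subsection{Admissible offsets}

For fixed $n$ we have $x_n\to\zeta^n$, and so $Y_n^\pm$ tends, uniformly in $\sigma$, to
\[
 Z_n^\pm=\mu_\pm(0)^n\,w_\pm(0,n).
\]
These vectors satisfy $Z_{n+1}^\pm=T(\zeta^n)Z_n^\pm$ and $Z^\pm_{n+m}=\lambda_\pm(0)Z_n^\pm$. Thus
\[
 \Gamma=\bigl\{\,|[Z_n^-]_1/[Z_n^+]_1| : n\in\bbZ\,\bigr\}
\]
is a finite union of geometric progressions with ratio $\varphi^2$.

Every element of $\Gamma$ is the modulus of a nonzero element of $\Qab$. Indeed, up to phases we have $w_\pm(0,0)=(1,s_\pm)^T/\sqrt{1+|s_\pm|^2}$ with $s_\pm\in\bbQ(\zeta,\sqrt5)$. Orthogonality gives $|s_+s_-|=1$, so the ratio of the two square roots is $|s_+|$.

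For $|\sigma|<\half$ and $\lambda_\pm=\lambda_\pm(\sigma)$, put
\[
 U_j=\frac{\lambda_+^j-\lambda_-^j}{\lambda_+-\lambda_-},\qquad
 \mathcal K(\sigma)=\{\lambda_+,\lambda_-\}\cup\{U_{j+1}/U_j : j\geq1\}.
\]
Locally uniformly in $\sigma$, we have $|U_j|\asymp|\lambda_+|^j$ for $j\geq1$, and $U_{j+1}/U_j\to\lambda_+$ as $j\to\infty$. So as $\sigma$ ranges over a compact set, the pairs $(\sigma,k)$ with $k\in\mathcal K(\sigma)$ form a compact set on which $k\neq0$.

\begin{Definition}
An offset $\sigma\in(-\half,\half)$ is {\bf admissible} if $\varphi^{2\sigma}|k|\notin\Gamma$ for all $k\in\mathcal K(\sigma)$.
\end{Definition}

\begin{Lemma}\label{le:admissible}
The admissible offsets form an open subset of $(-\half,\half)$ with countable complement. It contains every nonzero rational number of this interval.
\end{Lemma}

\begin{proof}
Openness follows from the compactness just noted, since $\Gamma$ is closed in $(0,\infty)$. For each of the countably many functions $k(\sigma)$, the modulus $|k(\sigma)|$ is even and real-analytic. Hence $\varphi^{2\sigma}|k(\sigma)|$ is real-analytic and not constant, and it lies in $\Gamma$ for only countably many $\sigma$.

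Now let $\sigma$ be rational and not admissible, so that $\varphi^{4\sigma}k\bar k=z\bar z$ for some $k\in\mathcal K(\sigma)$ and $z\in\Qab$. We claim that $k\in\Qab$. This is clear for $U_{j+1}/U_j$, a rational function of $e(\sigma)$. Suppose $k=\lambda_\pm$. An automorphism of $\overline{\bbQ}$ over $\Qab$ multiplies $\varphi^{4\sigma}$ by a root of unity, so it preserves the modulus of $k\bar k$. It permutes $\{\lambda_+,\lambda_-\}$ and $\{\bar\lambda_+,\bar\lambda_-\}$. Since $|\lambda_+|>|\lambda_-|$, it must fix $k$, which proves the claim.

Therefore $\varphi^{4\sigma}=(z/k)\overline{(z/k)}$ is totally positive. Its conjugates over $\bbQ(\sqrt5)$ differ from it by roots of unity, so they all equal it. It is thus a totally positive unit of $\bbQ(\sqrt5)$, that is, an even power of $\varphi$. Hence $2\sigma\in\bbZ$ and $\sigma=0$.
\end{proof}

\subsection{The absence of cancellation}

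We fix a compact set $S$ of admissible offsets, and assume that $\sigma\in S$ and that $N$ is large.

\begin{Lemma}\label{le:cancel}
For all $k\in\mathcal K(\sigma)$ and $|n|\leq L$,
\[
 \bigl|[kY_n^++\beta Y_n^-]_1\bigr|\geq c\exp\bigl(N|G(\tau_n)|\bigr).
\]
The same holds if $k$ and $\beta$ are changed by $o(1)$.
\end{Lemma}

\begin{proof}
By Proposition~\ref{pr:adiabatic}, we have $|[Y_n^\pm]_1|\asymp\exp(\pm NG(\tau_n))$. Moreover $|k|\asymp|\beta|\asymp1$ and $N|G(\tau_n)|\geq c|n|-C$. So there is a constant $n_1$ such that, for $|n|\geq n_1$, one term is at least twice the other. For $|n|<n_1$, Proposition~\ref{pr:monodromy} shows that the two terms have moduli
\[
 |k|\,|[Z_n^+]_1|+o(1)\quad\text{and}\quad\varphi^{-2\sigma}|[Z_n^-]_1|+o(1).
\]
Their difference is bounded away from zero, by admissibility and compactness. The last assertion follows from the upper bound for $[Y_n^\pm]_1$.
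\end{proof}

\begin{Corollary}\label{co:tail}
If $Y=uY^++vY^-$ with $v/u=o(1)$, then
\[
 \sum_{n>L}|[Y_n]_1|^{-2}\leq CN|u|^{-2}.
\]
\end{Corollary}

\begin{proof}
By the Cayley--Hamilton theorem, $\mathcal M^j=U_j\mathcal M+e(\sigma)U_{j-1}I$. Since $U_j+e(\sigma)U_{j-1}=U_{j+1}$, Proposition~\ref{pr:monodromy} gives, uniformly in $j\geq1$,
\[
 \mathcal M^j\binom uv=uU_j\left(\binom{U_{j+1}/U_j}{\beta}+o(1)\right).
\]
These are the coordinates of $Y_{n+jN}$ in the basis $Y_n^\pm$. By Lemma~\ref{le:cancel}, we have $|[Y_{n+jN}]_1|\geq c|u|\,|\lambda_+(\sigma)|^j$ for $|n|\leq L$. Now sum over $n$ and $j$.
\end{proof}

\begin{Corollary}\label{co:b}
For $|n|\leq L$ we have $|b_q(x_{n+1})|\geq c\exp(2N|G(\tau_n)|)$.
\end{Corollary}

\begin{proof}
The eigenvectors of $M_N(x_n,q)$ are $(\lambda_\pm(\sigma)-\delta)Y_n^++\beta Y_n^-$, and their determinant has modulus $\asymp1$. Since $|b_q(x_{n+1})|=|M_N(x_n,q)_{12}|$, the claim follows from Eq.~\eqref{eq:offdiag} and Lemma~\ref{le:cancel}.
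\end{proof}

\section{The convergence of the fraction}

\subsection{Calculation of the tail}

We now compare $h(a,q)$ with $h(a,\zeta)$ in the norm of $\ell^2$. Suppose that the offset $\sigma$ of $a$ lies in $S$, and that $a^m=e(t)$ with $t$ in a fixed compact set $\mathcal I\subset(-\half,\half)\setminus\{0\}$. There is an index $n_0$ with $x_{n_0}=a$ and $\tau_{n_0}=t$. We have $L-|n_0|\to\infty$, and the class of $n_0$ modulo $m$ depends only on $a$ and $\zeta$, since $a=x(t,n_0)$.

Let $Y=uY^++vY^-$ be the solution with $Y_{n_0}=(1,0)^T$, so that $Q_n(a,q)=[Y_{n_0+n}]_1$. Write
\[
 (1,0)^T=c_+w_+(t,n_0)+c_-w_-(t,n_0).
\]
Then $|c_\pm|\asymp1$, because the coordinates of $w_\pm$ are bounded away from zero, and
\begin{equation}\label{eq:uv}
 u\,y_{n_0}^+=c_++o(1),\qquad v\,y^-_{n_0}=c_-+o(1).
\end{equation}
The difference quotients of $G$ between $\pm t$ and the points $\tau_n$, $|n|\leq L$, are bounded below by a positive constant. So for $0\leq n\leq L-n_0$ the contribution of $Y^+$ to $Q_n$ has modulus at least $c\exp(cn)$, while that of $Y^-$ is bounded. In this range the $n$-th term of $h(a,q)$ is therefore at most $C\exp(-cn)$. For fixed $n$ it tends to the $n$-th term of $h(a,\zeta)$, uniformly in $a$. Hence
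\begin{equation}\label{eq:compare}
 \|h(a,q)-h(a,\zeta)\|\leq\Theta^{1/2}+o(1),\qquad \Theta=\sum_{n>L}|[Y_n]_1|^{-2}.
\end{equation}
Put $H=\exp(N|G(t)|)$. The size of $\Theta$ depends on the sign of $t$.

\textbf{Case 1:} $t<0$. By Eqs.~\eqref{eq:size} and \eqref{eq:uv}, $|u|\asymp H$ and $|v|\asymp H^{-1}$. Corollary~\ref{co:tail} gives $\Theta\leq CNH^{-2}=o(1)$.

\textbf{Case 2:} $t>0$. Now $|u|\asymp H^{-1}$ and $|v|\asymp H$. We have $Y_{n+N}=u_1Y_n^++v_1Y_n^-$, where, since $H=o(K)$,
\[
 u_1=\alpha u+\gamma v=\gamma v\,(1+o(1)),\qquad v_1=\beta u+\delta v=\beta u\,(1+o(1)).
\]
Corollary~\ref{co:tail}, applied to this shifted solution, shows that the indices beyond $L+N$ contribute $o(1)$ to $\Theta$. The remaining terms are $|A_n+B_n|^{-2}$ for $|n|\leq L$, with
\[
 A_n=u_1[Y_n^+]_1,\qquad B_n=v_1[Y_n^-]_1.
\]
Write $n=l-n_0$, so that $\tau_n=-t+(l+2m\sigma)/N$. Both $|A_n|$ and $|B_n|^{-1}$ are comparable to $\exp\bigl(N(G(\tau_n)+G(t))\bigr)$, and the exponent has modulus at least $c|l|-C$. So for a large constant $l_1$ the indices with $|l|>l_1$ contribute at most $C\exp(-cl_1)$.

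For fixed $l$ we compute the quotient and the product of the two terms. Inserting Proposition~\ref{pr:monodromy} and Eqs.~\eqref{eq:size} and \eqref{eq:uv}, we see that the multiples of $\sigma\log\varphi$ cancel, and
\[
 \log|A_n/B_n|=2g(t)(l+2m\sigma)+f_l(a)+o(1),
\]
where
\[
 f_l(a)=\log\left|\frac{c_-\,[w_+(-t,l-n_0)]_1}{c_+\,[w_-(-t,l-n_0)]_1}\right|+(J_+-J_-)(t)+(J_+-J_-)(-t).
\]
This is $m$-periodic in $l$ and independent of $N$. Set
\[
 \Lambda_\zeta(a)=mg(t)=\log|\lambda_+(t)|,\qquad
 \Delta_\zeta(a)=|b_\zeta(a)|\,\min_r|b_\zeta(\bar a\zeta^r)|,
\]
a notation which we use for either sign of $t$. For $l=r+mj$ with $0\leq r<m$ we obtain
\begin{equation}\label{eq:quotient}
 \log|A_n/B_n|=2\Lambda_\zeta(a)\bigl(j+2\sigma+\psi_r(a)\bigr)+o(1),
\end{equation}
with piecewise continuous functions $\psi_r$ which do not depend on $N$.

By Eq.~\eqref{eq:wronskian}, $|y_n^+y_n^-\det W(\tau_n,n)|=1+o(1)$. Together with $|\beta\gamma|=1+o(1)$, this gives
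\[
 |A_nB_n|=|c_+c_-\det W(t,n_0)|\cdot\left|\frac{[w_+]_1[w_-]_1}{\det W}(-t,l-n_0)\right|+o(1).
\]
Here $|c_\pm|=|[w_\mp]_2/\det W|$ at $(t,n_0)$, and $x(-t,l-n_0)=\bar a\zeta^l$. So Eq.~\eqref{eq:offdiag} yields
\begin{equation}\label{eq:product}
 |A_nB_n|=\frac{|M(a)_{21}\,M(\bar a\zeta^l)_{12}|}{|1+4e(t)|}+o(1)\geq\frac{\Delta_\zeta(a)}5+o(1).
\end{equation}

Suppose now that
\begin{equation}\label{eq:generic}
 \dist(2\sigma+\psi_r(a),\bbZ)\geq m^{-2}\qquad(0\leq r<m).
\end{equation}
We have $|A+B|^2\geq(|A|-|B|)^2\geq|AB|\log^2|A/B|$. We also have $\sum_j(j+s)^{-2}=\pi^2/\sin^2\pi s\leq\pi^2m^4/4$ whenever $\dist(s,\bbZ)\geq m^{-2}$. Since $l_1$ may be taken arbitrarily large, Eqs.~\eqref{eq:quotient} and \eqref{eq:product} give
\[
 \Theta\leq\frac{5\pi^2}{16}\,\frac{m^5}{\Lambda_\zeta(a)^2\Delta_\zeta(a)}+o(1).
\]

By Eq.~\eqref{eq:compare}, the two cases prove the following.

\begin{Proposition}\label{pr:step}
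Let $q$ run through the right neighbors of $\zeta$. The following hold uniformly for $a$ with $t\in\mathcal I$ and $\sigma\in S$.
\begin{enumerate}
\item If $t<0$, then $\|h(a,q)-h(a,\zeta)\|=o(1)$.
\item If $t>0$ and Eq.~\eqref{eq:generic} holds, then
\[
 \|h(a,q)-h(a,\zeta)\|\leq\frac{2m^{5/2}}{\Lambda_\zeta(a)\Delta_\zeta(a)^{1/2}}+o(1).
\]
\end{enumerate}
\end{Proposition}

\subsection{A fixed value of $a$}

For a single $a$ we can choose the side from which we approach $\zeta$, so only the first case is needed.

\begin{Theorem}\label{th:every}
Let $|a|=1$ and $a\neq\pm1$. Every open arc of $\bbT$ contains continuum many points $q$, not roots of unity, at which $R_a(q)$ converges to a finite limit.
\end{Theorem}

\begin{proof}
Let $\mathcal Z$ be the set of roots of unity of prime order $m>5$ with $a^{2m}\neq1$. The last condition excludes at most one prime, so $\mathcal Z$ is dense in $\bbT$. By Lemmas~\ref{le:periodic} and~\ref{le:prime},
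\[
 \mathcal X=\{(\zeta,h(a,\zeta)):\zeta\in\mathcal Z\}
\]
is a subset of $\bbT\times\ell^2$. We show that it has no isolated point.

Let $\zeta\in\mathcal Z$. After conjugating both $a$ and $\zeta$ if necessary, we have $a^m=e(t)$ with $-\half<t<0$. By Proposition~\ref{pr:step}(1), it suffices to find infinitely many right neighbors for which the offset of $a$, given by $e(\sigma)=a^N$, lies in a fixed compact set of admissible offsets.

If $a$ is a root of unity, then $a^N$ has the same order as $a$ for all large primes $N$. So $\sigma$ takes finitely many rational values with $0<|\sigma|<\half$, and these are admissible by Lemma~\ref{le:admissible}.

Otherwise we use Vinogradov's theorem \cite{vi}: for irrational $\vartheta$, the mean of $e(N\vartheta)$ over the primes $N\leq X$ tends to $0$ as $X\to\infty$. We apply it with $e(\vartheta)=a^ke(r/m)$, where $k\neq0$. By Weyl's criterion and the prime number theorem for progressions, $a^N$ is equidistributed as $N$ runs through the primes of any reduced class modulo $m$. By Lemma~\ref{le:admissible}, we may take for $S$ a closed interval of positive length.

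The closure of $\mathcal X$ is thus a complete separable metric space without isolated points, and each of its nonempty open subsets has the cardinality of the continuum. Since the terms of $h$ are continuous, every point of the closure has the form $(q,h(a,q))$. Lemma~\ref{le:l2} applies to all of them, and only countably many $q$ are roots of unity.
\end{proof}

\subsection{Almost every value of $a$}

To treat all $a$ at once, we must also allow the second case. The bound obtained there will be small because of the growth gained at the preceding step. With normalized Lebesgue measure on $\bbT$, put
\begin{align*}
 D(\zeta,q)&=\int_\bbT\min\{1,\|h(a,q)-h(a,\zeta)\|\}\,da,\\
 \varepsilon(\zeta)&=\frac2m+\int_\bbT\min\left\{1,\frac{2m^{5/2}}{\Lambda_\zeta(a)\Delta_\zeta(a)^{1/2}}\right\}da.
\end{align*}

\begin{Proposition}\label{pr:measure}
As $q$ tends to $\zeta$ through its left or right neighbors,
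\[
 \limsup D(\zeta,q)\leq\varepsilon(\zeta)\qquad\text{and}\qquad\varepsilon(q)\to0.
\]
\end{Proposition}

\begin{proof}
Both $D$ and $\varepsilon$ are invariant under complex conjugation, so we consider right neighbors. The variables $t$ and $\sigma$ are each uniformly distributed as functions of $a$. By Lemma~\ref{le:admissible}, we can choose $\mathcal I$ and $S=-S$ so that the set of $a$ with $t\notin\mathcal I$ or $\sigma\notin S$ has arbitrarily small measure, for all $N$. We discard this set.

Since $e(\sigma)=a^N$ and $\psi_r$ does not depend on $N$, the Riemann--Lebesgue lemma shows that $2\sigma+\psi_r(a)$ becomes uniformly distributed modulo $1$ on the set where $t>0$. Hence Eq.~\eqref{eq:generic} fails on a set of measure at most $2/m+o(1)$. The first assertion now follows from Proposition~\ref{pr:step}.

For the second, we apply Corollary~\ref{co:b} to the orbit of $a$, with $n=n_0-1$, and to the whole orbit of $\bar a$, whose offset is $-\sigma$. This gives
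\[
 \Delta_q(a)\geq c\exp(2N|G(t)|).
\]
Also $\Lambda_q(a)=\log|\lambda_+(\sigma)|\geq c$. So $N^{5/2}\Lambda_q(a)^{-1}\Delta_q(a)^{-1/2}$ tends to $0$, uniformly on the set that remains.
\end{proof}

\begin{Theorem}\label{th:ae}
There is a function $\Phi$ on the primes with the following property. Let $\theta$ be irrational, with regular continued fraction convergents $p_k/m_k$. Suppose that $m_k$ is prime and $m_{k+1}\geq\Phi(m_k)$ for all large $k$. Then $R_a(e(\theta))$ converges to a finite limit for almost every $a\in\bbT$. Every open interval contains continuum many such $\theta$.
\end{Theorem}

\begin{proof}
For a prime $m>5$ there are finitely many $\zeta$ of order $m$. By Proposition~\ref{pr:measure}, we can choose $\Phi(m)$ so that
\[
 D(\zeta,q)\leq\varepsilon(\zeta)+1/m,\qquad \varepsilon(q)\leq1/m
\]
for all of them and all their neighbors $q$ of order at least $\Phi(m)$.

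Put $q_k=e(p_k/m_k)$. Consecutive convergents differ by $1/(m_km_{k+1})$, so $q_{k+1}$ is a neighbor of $q_k$ for large $k$, and
\[
 D(q_k,q_{k+1})\leq1/m_{k-1}+1/m_k.
\]
The right side is summable. By monotone convergence, the norms $\|h(a,q_{k+1})-h(a,q_k)\|$ are summable from some index on, for almost every $a$. By Lemmas~\ref{le:periodic} and~\ref{le:prime}, we have $h(a,q_k)\in\ell^2$ for all large $k$, outside a countable set of $a$. So for almost every $a$ the sequence $h(a,q_k)$ converges in $\ell^2$. Its limit is the termwise limit $h(a,e(\theta))$, and Lemma~\ref{le:l2} applies.

Finally, every open interval contains a reduced fraction whose denominator is a prime greater than $5$. We extend its continued fraction, with a first new partial quotient large enough to stay in the interval. At each stage, Dirichlet's theorem provides infinitely many partial quotients $A$ for which $m_{k+1}=Am_k+m_{k-1}$ is a prime not less than $\Phi(m_k)$.
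\end{proof}

Two remarks indicate the limits of these results.

\begin{Remark}
The exceptional set in Theorem~\ref{th:ae} cannot be removed. Bowman and Mc~Laughlin \cite{bo-mc1} proved that $R_1(e(\theta))$ diverges if, infinitely often, the partial quotient following $p_k/m_k$ is at least $\varphi^{m_k}$. If $\Phi$ is large enough, this applies to all our $\theta$. Since the approximants of a fraction and of its tails differ by a M\"obius transformation, $R_a(q)$ then diverges on the dense set $a\in q^{\bbZ}$, although it converges almost everywhere on $\bbT$.
\end{Remark}

\begin{Remark}
For $a=\pm1$ we always have $t=0$ or $|t|=\half$. In the first case the gain $H$ is trivial. In the second, the periodic fraction from which we would start already diverges, by Theorem~\ref{th:roots}. This is why these two values are excluded from Theorem~\ref{th:every}.
\end{Remark}

\begin{thebibliography}{99}

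\bibitem{be-lu}
Benzaid, Z., and Lutz, D.~A., Asymptotic representation of solutions of perturbed systems of linear difference equations, {\em Stud. Appl. Math.} {\bf 77} (1987), 195--221.

\bibitem{be-re}
Berndt, B.~C., and Reb\'ak, \"O., The Rogers--Ramanujan continued fraction, arXiv:2512.19952 (2025).

\bibitem{bo-mc1}
Bowman, D., and Mc~Laughlin, J., On the divergence of the Rogers--Ramanujan continued fraction on the unit circle, {\em Trans. Amer. Math. Soc.} {\bf 356} (2004), 3325--3347.

\bibitem{bo-mc2}
Bowman, D., and Mc~Laughlin, J., The convergence behavior of $q$-continued fractions on the unit circle, {\em Ramanujan J.} {\bf 12} (2006), 185--195.

\bibitem{bu-fe}
Buslaev, V., and Fedotov, A., The monodromization and Harper equation, {\em S\'eminaire sur les \'Equations aux D\'eriv\'ees Partielles, 1993--1994}, \'Ecole Polytechnique, Palaiseau, 1994.

\bibitem{ci-ne}
Ciolan, E.-A., and Neiss, R.~A., Convergence properties of the classical and generalized Rogers--Ramanujan continued fraction, {\em Res. Number Theory} {\bf 1} (2015), arXiv:1504.06482.

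\bibitem{he-sj}
Helffer, B., and Sj\"ostrand, J., Analyse semi-classique pour l'\'equation de Harper, {\em M\'em. Soc. Math. France} {\bf 34} (1988).

\bibitem{hu}
Huang, S.-S., Ramanujan's evaluations of Rogers--Ramanujan type continued fractions at primitive roots of unity, {\em Acta Arith.} {\bf 80} (1997), 49--60.

\bibitem{lu}
Lubinsky, D.~S., Rogers--Ramanujan and the Baker--Gammel--Wills (Pad\'e) conjecture, {\em Ann. of Math.} {\bf 157} (2003), 847--889.

\bibitem{sc}
Schur, I., Ein Beitrag zur additiven Zahlentheorie und zur Theorie der Kettenbr\"uche, {\em S.-B. Preuss. Akad. Wiss. Phys.-Math. Kl.} (1917), 302--321.

\bibitem{vi}
Vinogradov, I.~M., {\em The Method of Trigonometrical Sums in the Theory of Numbers}, Interscience, London, 1954.

\bibitem{wi}
Wilkinson, M., Critical properties of electron eigenstates in incommensurate systems, {\em Proc. Roy. Soc. London Ser. A} {\bf 391} (1984), 305--350.

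\end{thebibliography}

\end{document}
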